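\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\title{Solvability of quarter plane walks with interacting boundaries and an infinite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Of the 79 models of quarter plane walks with short steps, 51 are non-singular and have an infinite group. Nine of these have a differentially algebraic generating function. Here we attach weights $a$ and $b$ to visits to the two boundaries and determine, for all 51 models and all $a,b>0$, the nature of the generating function in each of its three variables. It is never D-finite. One of the nine models stays differentially algebraic for all weights, six do so exactly when one particular boundary is unweighted, and two lose the property under any interaction. Two further models, which are differentially transcendental without interactions, become differentially algebraic at isolated weights. Every other case is differentially transcendental. The proof rests on a necessary and sufficient criterion which also holds for arbitrary step weights.
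\end{abstract}

\section{Introduction}

Walks in the quarter plane with short steps are a standard testing ground for the question of which lattice models can be solved. There are 79 essentially different step sets \cite{BMM}, and each carries a group of birational transformations \cite{FIM}. The group is finite for 23 of them, and these have D-finite generating functions. Five of the others are singular. The remaining 51 are not D-finite \cite{KR}; nine of them are D-algebraic \cite{BBMR} and 42 are not \cite{DH,DHRS}.

Beaton, Owczarek and Rechnitzer \cite{BOR} asked how much of this picture survives when visits to the boundaries are weighted, as in models of polymer adsorption. They studied the models with a finite group, and their work was continued for Kreweras walks in \cite{BOX}. Bonnet \cite{Bonnet} has recently classified the five singular models with respect to the endpoint variables. In this paper we answer the question for the 51 non-singular models with an infinite group, at every positive value of the weights.

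\subsection{The model}
Let $\cS\subseteq\{-1,0,1\}^2\setminus\{(0,0)\}$, with steps named by compass directions. We assume throughout that $\cS$ is \emph{non-singular}, meaning that it lies in no closed half-plane bounded by a line through the origin. Walks start at the origin and stay in the non-negative quadrant. Each step ending on the line $y=0$ has weight $a>0$, each step ending on $x=0$ has weight $b>0$, and a step ending at the origin has both. Let $q_{n,i,j}$ be the total weight of walks of length $n$ ending at $(i,j)$, and put
\[
Q(x,y)\equiv Q(t;x,y;a,b)=\sum_{n,i,j}q_{n,i,j}t^nx^iy^j,\qquad G\equiv G(t;a,b)=Q(0,0).
\]
A series is \emph{D-algebraic} in one of $x,y,t$ if it satisfies a non-trivial polynomial differential equation in that variable over $\C(x,y,t)$. It is \emph{D-finite} in that variable if the equation can be taken to be linear.

\subsection{Main results}
Reflection in the line $y=x$ exchanges $a$ and $b$, and we list models up to this symmetry.

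\begin{thm}\label{thm main}
Take any of the 51 non-singular models with an infinite group, and any $a,b>0$. In the cases listed in Table~\ref{tab main}, $Q$ is D-algebraic in each of $x$, $y$ and $t$. In all other cases it is D-algebraic in none of them. It is never D-finite in any of the three variables.
\end{thm}
\begin{proof}
See Sections~\ref{sec mult}--\ref{sec df}.
\end{proof}

\begin{table}[h!]
\centering
\begin{tabular}{|c|l|c|c|c|c|}
\hline
Model & Steps & $(1,1)$ & $(a,1)$ & $(1,b)$ & $(a,b)$\\ \hline
I & N, E, W, SW & DAlg & DAlg & DAlg & DAlg\\ \hline
II & N, E, W, SE & DAlg & DAlg & -- & --\\
III & N, E, SE, SW & DAlg & DAlg & -- & --\\
IV & N, E, S, SE, SW & DAlg & DAlg & -- & --\\
V & N, E, W, NW, SE & DAlg & -- & DAlg & --\\
VI & N, E, W, NE, SW & DAlg & DAlg & -- & --\\
VII & S, E, W, NE, SW & DAlg & DAlg & -- & --\\ \hline
VIII & E, S, W, NE & DAlg & -- & -- & --\\
IX & N, E, S, W, NE & DAlg & -- & -- & --\\ \hline
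X & E, NE, NW, SW & -- & $a=2$ & -- & $a=b=2$\\
XI & W, NE, NW, SE & -- & -- & -- & $a=b=2$\\ \hline
\multicolumn{2}{|c|}{the other 40 models} & -- & -- & -- & --\\ \hline
\end{tabular}
\caption{The D-algebraic cases. In the headings $a$ and $b$ differ from 1. The series is D-algebraic for all such weights (DAlg), for none (--), or exactly at the values shown.}
\label{tab main}
\end{table}

The column $(1,1)$ is the theorem of \cite{BBMR,DH,DHRS}, and we use it. Models X and XI show that an interaction can make an unsolvable model solvable.

Theorem~\ref{thm main} is deduced from a general criterion. Its two ingredients are defined in Section~\ref{sec crit}: a \emph{multiplier} separates the variables in the two boundary terms of the functional equation, and its \emph{orbit sum} is a signed sum of the remaining term over the group.

\begin{thm}\label{thm crit}
Take a non-singular model with arbitrary positive step weights and an infinite group, and let $a,b>0$. If $Q$ is D-algebraic in one of $x,y,t$, then it is D-algebraic in all three. This happens if and only if, for all but countably many small $t>0$, there is a multiplier whose orbit sum has no poles.
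\end{thm}
\begin{proof}
See Section~\ref{sec crit}.
\end{proof}

For Model I the solution is explicit in terms of the non-interacting one. Here and below we write
\[
\alpha=1-1/a,\quad \beta=1-1/b,\quad \lambda=1/t,\quad \mu=\alpha/t,\quad \nu=\beta/t.
\]

\begin{thm}\label{thm I}
For Model I let $P(x,y)=Q(t;x,y;1,1)$ and let $a,b\ne1$. Let $\xi$ and $\eta$ be the roots, vanishing at $t=0$, of
\[
L_1(x)=\mu(\mu-\lambda+x)+(1+\mu)/x\quad\text{and}\quad L_2(y)=\nu(\nu-\lambda+y)+1+1/y
\]
respectively. Then
\[
\frac1{ab\,G}=\alpha\beta+\frac{t\,\bigl(\mu\nu(\lambda-\mu-\nu)-\mu-1\bigr)}
{\mu\nu-\mu\xi-\nu\eta+t\bigl(P(\xi,0)+(1+\eta)P(0,\eta)-P(0,0)\bigr)}.
\]
\end{thm}
\begin{proof}
See Section~\ref{sec I}.
\end{proof}

Several of our tools come from earlier work. The analytic continuation follows \cite{DR,FIM,KR}. Sums of principal parts along orbits were used in \cite{DHRS,HS21}, and decoupling and invariants in \cite{BBMR}. The division into a homogeneous and an inhomogeneous problem appears, in genus zero, in \cite{Bonnet} and in work on reflected Brownian motion \cite{RBM}. The new difficulty is that the zeros of the boundary coefficients move on an elliptic curve as $a$ and $b$ vary. We control them for all weights at once by showing that, with one exception, they are Galois conjugate, and then adding them in the group law of the curve.

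The paper is organised as follows. Section~\ref{sec fe} sets up the functional equation and Section~\ref{sec crit} proves the criterion. Section~\ref{sec mult} finds all cases with a multiplier, and Sections~\ref{sec one}--\ref{sec three} examine their orbit sums. Section~\ref{sec df} excludes D-finiteness, and Section~\ref{sec disc} discusses what remains open.

\section{The general functional equation}\label{sec fe}
In this section and the next, each step $(i,j)$ may carry a weight $d_{ij}>0$. Write
\[
S(x,y)=\sum_{(i,j)\in\cS}d_{ij}x^iy^j=\frac{A_{-1}(x)}y+A_0(x)+A_1(x)y=\frac{B_{-1}(y)}x+B_0(y)+B_1(y)x,
\]
and let $\epsilon$ be the coefficient of $1/(xy)$. Theorem 6 of \cite{BOR}, whose proof is unaffected by step weights, states that
\begin{equation}\label{eq fe}
K(x,y)Q(x,y)=\gamma_1Q(x,0)+\gamma_2Q(0,y)+\gamma_0,
\end{equation}
where $K=1-tS$ and
\[
\gamma_1=\alpha-\frac{tA_{-1}(x)}y,\quad \gamma_2=\beta-\frac{tB_{-1}(y)}x,\quad
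\gamma_0=\omega+\frac{t\epsilon G}{xy},\quad \omega=\frac1{ab}-\alpha\beta G.
\]

\subsection{The kernel curve}
Let $k\subset\C$ be the algebraic closure of the field generated by all the weights. Fix a small $t>0$ which is transcendental over $k$. The closure $\cC$ of $\{K=0\}$ in $\mathbb P^1\times\mathbb P^1$ is a smooth curve of genus one \cite{kernel,FIM}. Let $\iota_1$ exchange the two points in each fibre of $x$, and let $\iota_2$ do the same for $y$. These involutions generate the group of the walk $\cG$. We assume that it is infinite as a group of birational maps of the plane. Since $t$ is transcendental, it is then infinite on $\cC$.

\begin{lem}\label{lem cont}
There is a uniformisation $\cC=\C/\Lambda$ with $1\in\Lambda$, in which $\iota_1$ and $\iota_2$ lift to $z\mapsto-z$ and $z\mapsto s-z$. Here $s$ is not real and has infinite order modulo $\Lambda$. The series $Q(x,0)$ and $Q(0,y)$ continue to meromorphic functions $F_1,F_2$ on $\C$, of period $1$, with
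\begin{equation}\label{eq curve}
F_i\circ\iota_i=F_i,\qquad \gamma_1F_1+\gamma_2F_2+\gamma_0=0.
\end{equation}
\end{lem}
\begin{proof}
For small $t$, $Q$ converges on the closed unit bidisc. The discriminant $\Delta(x)=x^2((1-tA_0)^2-4t^2A_1A_{-1})$ tends to $x^2$, so it has two roots in the unit disc. Thus $\{|x|<1\}$ is an annulus in $\cC$, and likewise $\{|y|<1\}$. For $1/2\le|x|\le1$ the kernel has one root $y=O(t)$ and one with $|y|>1$. Take $dz$ proportional to $dx/\sqrt\Delta$, with period 1 around the sheet of the small root. On that sheet $2\pi iz=\log x+\text{const}+O(t)$, so its lift contains a horizontal line $\mathcal L$.

Let $U_1,U_2\subset\C$ be the lifts of the two annuli which contain $\mathcal L$. Each $U_i$ is preserved by a lift of $\iota_i$, and we choose the origin and $s$ accordingly. As $U_i/\Z$ is an annulus, $U_i$ contains the strip between $\mathcal L$ and $\iota_i\mathcal L$. We have $|y|>1$ on $\iota_1\mathcal L$ and $|y|<1$ on $\iota_2\mathcal L$, so $s$ is not real.

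The function $F_i$ is holomorphic and $\iota_i$-invariant on $U_i$, and \eqref{eq fe} gives \eqref{eq curve} near $\mathcal L$. By this relation, the widest horizontal strips to which $F_1$ and $F_2$ extend meromorphically coincide. That strip is symmetric about both $0$ and $s/2$, so it is $\C$.
\end{proof}

We note two consequences of the construction. First, $U_1\cup U_2$ meets every orbit of $\cG$ in $\C$. Second, the part of $\cC$ in the open unit bidisc is connected, because its boundary consists of two circles and neither is null-homologous.

Let $\cM$ be the field of elliptic functions for $\Lambda$. Eliminating $F_1$ from \eqref{eq curve} at $z$ and $-z$ gives
\begin{equation}\label{eq diff}
F_2(z+s)=\frac{\rho(z)}{\rho(-z)}F_2(z)+q(z),\qquad \rho=\frac{\gamma_2}{\gamma_1},\quad q\in\cM.
\end{equation}

\subsection{The boundary series are not rational}
Rational solutions do occur for singular models \cite{Bonnet}. Here positivity excludes them.

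\begin{lem}\label{lem rat}
For small $t$, neither $F_1$ nor $F_2$ lies in $\cM$.
\end{lem}
\begin{proof}
Otherwise \eqref{eq curve} shows that $Q(x,0)$ and $Q(0,y)$ are both rational, say with reduced denominators $D_1(x)$ and $D_2(y)$. Then $xyKQD_1D_2$ is a polynomial vanishing on $\cC$, so $QD_1D_2$ is a polynomial. Call $(x,y)\in\cC$ \emph{polar} if $x,y>0$ and $D_1(x)=D_2(y)=0$.

A polar point exists. Indeed, walks reach arbitrarily distant points of the horizontal axis, so by Pringsheim's theorem the radius of convergence $x_0$ of $Q(x,0)$ is a pole, of order $m$ say. The limit of $(x_0-x)^mQ(x,y)$ as $x\uparrow x_0$ has non-negative coefficients in $y$. By \eqref{eq fe} it is a non-zero multiple of $\gamma_1(x_0,y)/K(x_0,y)$, which vanishes at infinity. It therefore has a positive pole $y_0$, and $(x_0,y_0)$ is polar.

Any polar point has $x,y\ge c/t$, with $c>0$ independent of $t$. Since $tS(x,y)=1$, NE is not a step. By symmetry we may assume that E is a step, so $x=O(1/t)$. If N is not a step, then reaching $(0,j)$ takes at least $2j$ steps, and so $y\ge c/t^2$. Whether or not N is a step, the other root $y'=A_{-1}(x)/(A_1(x)y)$ is therefore $O(1)$, and is not a pole of $Q(0,y)$. Equation \eqref{eq curve} forces $\gamma_1(x,y')=0$, that is,
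\begin{equation}\label{eq polar}
\alpha=tA_1(x)y.
\end{equation}

Now let $x'=B_{-1}(y)/(B_1(y)x)$. If $D_1(x')\ne0$, we find in the same way that $\beta=tB_1(y)x$. Then $1-\alpha-\beta$ is the contribution of the steps W, S and SW to $tS(x,y)$.

If $D_1(x')=0$, then $(x',y)$ is polar. In this case N is not a step, as otherwise $x'=O(1)$. So $A_1$ is a multiple of $1/x$, and \eqref{eq polar} at both points gives $x'=x$. Hence $1=tB_0+2tB_{-1}/x$, and $1-2\alpha$ is a positive combination of the contributions of W, S and SW.

At least one of these three steps is present. In both cases, then, a constant independent of $t$ equals a strictly positive quantity which is $O(t^2)$. This is impossible for small $t$.
\end{proof}

\section{A general criterion}\label{sec crit}

\subsection{Multipliers and orbit sums}
The group $\cG$ consists of the translations $z\mapsto z+ns$, of sign $+1$, and the reflections $z\mapsto ns-z$, of sign $-1$. An orbit in $\cC$ is \emph{pinned} if it contains a fixed point of a reflection, and \emph{free} otherwise. If we join each point to its images under $\iota_1$ and $\iota_2$, a free orbit becomes a doubly infinite path and a pinned orbit becomes a half-line.

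A non-zero $f\in\cM$ is \emph{balanced} if $\sum_{w\in\cG}\operatorname{sgn}(w)\operatorname{ord}_{wz}f=0$ for every $z$. Functions of $x$ alone or of $y$ alone are balanced. A \emph{multiplier} is a non-zero meromorphic function $h$ on $\C$ such that
\[
h^2\in\cM,\qquad (h\gamma_i)\circ\iota_i=e_i\,h\gamma_i\quad\text{with } e_1,e_2\in\{1,-1\}.
\]

\begin{lem}\label{lem mult}
A multiplier exists if and only if $\gamma_2/\gamma_1$ is balanced. It is unique up to a constant factor.
\end{lem}
\begin{proof}
If $h$ exists, then $(\gamma_2/\gamma_1)^2$ is a function of $y$ divided by a function of $x$, and so is balanced. Conversely, seek a divisor $D$ such that $D+\operatorname{div}\gamma_i$ is $\iota_i$-invariant for $i=1,2$. This prescribes the increments of $D$ along each orbit. A solution of finite support always exists on a half-line, and it exists on a doubly infinite path by the balance condition. Let $T$ be the sum of $D$ in $\C/\Lambda$. The two invariances give $2T=0$ and $2T=(\deg D)s$. Hence $\deg D=0$ and $2D$ is the divisor of an elliptic function, whose square root is a multiplier. Finally, the squared ratio of two multipliers is elliptic and has period $s$, so it is constant.
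\end{proof}

Let $\chi$ be the character of $\cG$ with $\chi(\iota_i)=-e_i$. For a function $R$ with finitely many poles modulo $\Lambda$, consider the formal sum
\[
\Sigma R=\sum_{w\in\cG}\chi(w)\,R\circ w.
\]
Only finitely many terms have a pole at any given point, so the principal parts of $\Sigma R$ are well defined. We say that $R$ \emph{passes} if they all vanish, and \emph{fails} otherwise. The orbit sum in Theorem~\ref{thm crit} is $\Sigma(h\gamma_0)$.

\subsection{First order difference equations}
The next lemma is a form of known results \cite{DHRS,HS08}; we include a short proof. Write $\sigma f(z)=f(z+s)$.

\begin{lem}\label{lem gal}
Let $F$ be meromorphic on $\C$ and D-algebraic, with $\sigma F=pF+q$, where $p,q\in\cM$ and $p\ne0$.
\begin{enumerate}[(a)]
\item If $p=1$, then all principal parts of $\sum_{n\in\Z}\sigma^nq$ vanish.
\item If $F\notin\cM$, then $\sum_{n\in\Z}\operatorname{ord}_{z+ns}p=0$ for every $z$.
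\end{enumerate}
\end{lem}
\begin{proof}
(a) Among the non-zero polynomials over $\cM$ vanishing at $(F,F',\dots,F^{(r)})$, take a monic one with least leading monomial in a graded order. Apply $\sigma$ to its coefficients and substitute $Y_j+q^{(j)}$ for each variable $Y_j$. By minimality this leaves the polynomial unchanged. The operation commutes with partial differentiation, so it also fixes some polynomial $g+\sum c_jY_j$ of degree one. The $c_j$ are then constants, and $\sum c_jq^{(j)}=g-\sigma g$. So each principal part $\pi$ of $\sum\sigma^nq$ satisfies $\sum c_j\pi^{(j)}=0$, which forces $\pi=0$.

(b) It suffices to find a D-algebraic meromorphic solution of $\sigma f-f=p'/p$ and take residues in (a). If $F$ is algebraic over $\cM$, its normalised trace $F_0\in\cM$ satisfies the same equation as $F$, and we take $f=(F-F_0)'/(F-F_0)$.

Otherwise let $M=\cM(F,F',\dots)$. The K\"ahler differentials of $M/\cM$ form a finite-dimensional $M$-space, with commuting actions of $\partial=d/dz$ and $\sigma$. In it $dF\ne0$ and $\sigma(dF)=p\,dF$. Let $\mathcal D=\partial^n+c\,\partial^{n-1}+\cdots$ be the minimal operator over $M$ which annihilates $dF$. Minimality gives $p^{-1}\mathcal D^\sigma p=\mathcal D$. Hence $\sigma c+np'/p=c$, and we take $f=-c/n$.
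\end{proof}

\subsection{Proof of Theorem~\ref{thm crit}}

\subsubsection{From $t$ to $x$}\label{sec tx}
Suppose that $Q$ is D-algebraic in $t$. Then so are $Q(x,0)$, $Q(0,y)$ and $G$. Substitute $t=1/S(x,y)$, on an open subset of the unit bidisc where this value is small. By the chain rule, $f(x,y)=Q(1/S;x,0)$ is D-algebraic in $y$, while $Q(1/S;0,y)$ and $G(1/S)$ are D-algebraic in $x$. The left side of \eqref{eq fe} now vanishes, so $f$ is D-algebraic in $x$ as well.

All partial derivatives of $f$ therefore lie in a field of finite transcendence degree over $\C(x,y)$. Differentiation in $x$ at fixed $t$ is $\partial_x-(S_x/S_y)\partial_y$, and $\C(x,y)$ is finite over $\C(x,t)$. Hence $Q(x,0)$ is D-algebraic in $x$. For $a=b=1$ this implication is due to Dreyfus and Hardouin \cite{DH}, by a different method. With dimension in place of transcendence degree, the same argument applies to D-finiteness.

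\subsubsection{Necessity}
Suppose that $Q$ is D-algebraic in one variable. By the above and \eqref{eq curve}, $F_1$ and $F_2$ are D-algebraic for all but countably many small $t$. Lemmas~\ref{lem rat} and~\ref{lem gal}(b), applied to \eqref{eq diff}, show that $\gamma_2/\gamma_1$ is balanced. So there is a multiplier $h$.

Put $\Lambda'=\Lambda$ if $h\in\cM$, and $\Lambda'=2\Lambda$ otherwise. Let $\Phi_i=h\gamma_iF_i$, $R=h\gamma_0$ and $e=e_1e_2$. From $\Phi_1+\Phi_2+R=0$ and $\Phi_i\circ\iota_i=e_i\Phi_i$ we get
\[
e\,\sigma\Phi_2-\Phi_2=r,\qquad\text{where } r(z)=R(z)-e_1R(-z).
\]
Hence
\begin{equation}\label{eq add}
\sigma^2\Phi_2-\Phi_2=r+e\,\sigma r.
\end{equation}
The translates of the right side by multiples of $2s$ add up to $\Sigma R$. By Lemma~\ref{lem gal}(a), for the lattice $\Lambda'$ and the shift $2s$, the function $R$ passes.

\subsubsection{Sufficiency}\label{sec suff}
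Suppose that a multiplier exists and $R$ passes, for uncountably many small $t$. Fix one such $t$, transcendental over $k$. Call $z\in\C$ \emph{algebraic} if its image in $\cC$ is defined over $\overline{k(t)}$, and scale $h$ so that $h^2$ is defined over this field. The poles of $F_1$ and $F_2$ are algebraic. Indeed, by \eqref{eq curve} any other pole would spread to both functions along a whole orbit, and that orbit meets $U_1\cup U_2$.

Let $\zeta$ be the Weierstrass zeta function. Since $R$ passes, the principal parts in \eqref{eq add} telescope. So \eqref{eq add} has a solution $\psi$ which is a linear combination of $z$ and functions $\zeta^{(m)}(z-z_j;\Lambda')$, with the $z_j$ algebraic. The function
\begin{equation}\label{eq J}
J=\Phi_2-\psi
\end{equation}
has period $2s$, and $J'$ is elliptic for $2\Z+2s\Z$. Thus each $\Phi_i$ is a finite linear combination of $1$, $z$ and functions $\zeta^{(m)}(z-z_j)$ for these two lattices, with the $z_j$ algebraic. It remains to control how the coefficients depend on $t$.

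Regard the coefficients, and $G$, as unknowns. Require that each $F_i=\Phi_i/(h\gamma_i)$ have period 1 and be holomorphic on $U_i$, that \eqref{eq curve} hold, and that $F_1$ and $F_2$ take the value $G$ at $x=0$ in $U_1$ and at $y=0$ in $U_2$ respectively. These are linear equations over the field $k_t$ generated over $k(t)$ by the Laurent coefficients, at algebraic points, of $z$, $x$, $y$, $h$ and the two zeta functions.

Every solution of these equations gives the true $F_1$ and $F_2$. To see this, note that it gives functions of $x$ and of $y$ which are holomorphic in the unit disc. The right side of \eqref{eq fe}, multiplied by $xy$, then vanishes on the connected part of $\cC$ in the bidisc. Dividing by $xyK$ gives a holomorphic function $\sum\tilde q_{ij}x^iy^j$, and setting $y=0$ or $x=0$ recovers the two given functions. So the $\tilde q_{ij}$ satisfy the step-by-step recurrence for the walks. For small $t$ this recurrence is a contraction in the norm $\sum|\tilde q_{ij}|2^{-i-j}$, and it has only one solution. We may therefore choose all the coefficients in $k_t$.

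The periods, the shift $s$, the algebraic points and the inverse function $z(x,t)$ are given by elliptic integrals with algebraic limits. Also $\zeta$ is D-algebraic in its argument and its periods, and D-algebraic functions are closed under algebraic operations, differentiation and composition (see \cite{BBMR} for these classical facts in the same setting). So each element of $k_t$ is the value at $t$ of an analytic D-algebraic function, taken from a countable list which does not depend on $t$.

Consequently, at each of uncountably many $t$, the series $Q(x,0)$ agrees locally with one of countably many D-algebraic functions of $(x,t)$. One of these serves for uncountably many $t$, and hence identically. The same holds for $Q(0,y)$, and \eqref{eq fe} shows that $Q$ is D-algebraic in all three variables. \qed

\section{Which models have a multiplier}\label{sec mult}
From now on all step weights are 1. We call the diagonal steps \emph{corners} and the others \emph{axial}. By \cite{BMM}, the group is finite exactly when $\cS$ has a horizontal or vertical axis of symmetry, or is the image under a symmetry of the square of
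\[
\{\text{NE, S, W}\},\qquad\{\text{E, W, NE, SW}\}\qquad\text{or}\qquad\{\text{N, S, E, W, NE, SW}\}.
\]
A \emph{flip} $y\mapsto1/y$ of the step set identifies the two kernel curves, replaces $\gamma_1$ by $\gamma_1\circ\iota_1$ and leaves $\gamma_2$ unchanged. The flip $x\mapsto1/x$ acts similarly on $\gamma_2$.

\subsection{Conjugate points}
Call a point of $\cC$ \emph{rational} if it is defined over $k(t)$. The group commutes with Galois conjugation, so rational and non-rational points never share an orbit. Let $Z$ and $Z'$ be conjugacy classes with sums $T$ and $T'$ in $\C/\Lambda$, and let $d=|Z|$. If $z\mapsto\pm z+ns$ sends one point of $Z$ into $Z'$, then it maps $Z$ onto $Z'$, and so
\begin{equation}\label{eq trace}
T'\mp T=dns.
\end{equation}
In particular, no non-trivial translation relates two conjugate points.

Call a fibre of $x$ or $y$ \emph{inert} if it consists of two distinct conjugate points. An inert fibre lies in a free orbit, since otherwise a translation would relate its points. This also holds for conjugacy over $\mathbb Q(t)$. Fibres of $x$ have sum $0$ and fibres of $y$ have sum $s$. So, by \eqref{eq trace}, an inert fibre of $x$ and an inert fibre of $y$ lie in different orbits.

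We have $\gamma_1=t(\mu-u)$, where $u=A_{-1}/y$ and $u\circ\iota_1=A_1y$ are the roots of
\begin{equation}\label{eq u}
u^2-(\lambda-A_0)u+A_1A_{-1}=0.
\end{equation}
The poles of $u$ lie above $x_*\in\{0,\infty\}$ and can be read from \eqref{eq u}. If both corners on the corresponding side of the square are steps, the pole divisor above $x_*$ is the whole fibre. Otherwise it is a single point: $(x_*,0)$ if the lower corner is missing, and $\iota_1(x_*,\infty)$ if the upper corner is missing. All these points are rational.

Let $Z_i$ be the zero divisor of $\gamma_i$ and $T_i$ its sum. Then $Z_i$ has degree 2, 3 or 4. By Abel's theorem $T_i$ is the sum of the poles, and so does not depend on $a$ or $b$.

\begin{lem}\label{lem irr}
Let $a\ne1$. Then $Z_1$ is a single conjugacy class of simple zeros, unless there are three corners, $a=2$ and $A_0=\pm(A_1-A_{-1})$.
\end{lem}
\begin{proof}
Setting $u=\mu$ in \eqref{eq u} gives
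\[
\mu^2/(a-1)-\mu A_0(x)-A_1(x)A_{-1}(x)=0.
\]
After clearing powers of $x$, this has degree $\deg Z_1$ in $x$. So it is enough to show that it is irreducible over $k(\mu)$. If it is not, it splits into two factors linear in $\mu$. Writing $p=xA_1$ and $q=xA_{-1}$, we obtain $U,V\in k[x]$ of degree at most 2 with
\[
U-V=xA_0,\qquad (a-1)UV=pq.
\]
Up to a power of $x$, each of $p,q$ is $1$, $1+x$, $1+x^2$ or $1+x+x^2$. Up to a flip there are three cases.

\emph{Case $xA_0=0$.} Here $pq$ is a square, so $p=q$ or $\{p,q\}=\{1,x^2\}$. The model is symmetric or singular, which is excluded.

\emph{Case $xA_0=x^2$.} Non-singularity gives $x^2\nmid pq$. So $U=c(1+mx+c_1x^2)$ and $V=c(1+mx+c_2x^2)$, with $c_1\ne c_2$ and $2m\in\{0,1,2\}$. All roots have modulus 1. If $m\ne0$, this forces the two brackets to be $1+x$ and $1+x+x^2$. If $m=0$, then $p,q\in\{1,1+x^2\}$ and the brackets are $1$ and $1+x^2$. Either way they equal $p$ and $q$ in some order. Hence $c=\pm1$ and $a=2$, and we have the stated exception.

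\emph{Case $xA_0=1+x^2$.} Some corner is missing, as the model is not symmetric. After a flip, and possibly the change $(U,V)\mapsto(-V,-U)$, we have $\deg V\le1$ and $U=V+1+x^2$. If $V$ is constant, the roots of $U$ are opposite, so $pq=x^2$ and the group is finite. Otherwise let $r$ be the root of $V$.
\begin{itemize}
\item If $r=0$, then $\{p,q\}$ is $\{x,1+x+x^2\}$ or $\{1+x,x+x^2\}$, and the group is finite.
\item If $r=-1$, then $U=x^2+mx+1+m$ with $m>0$, which has a root of modulus greater than 1.
\item If $r$ is not real, then $U=(x-\bar r)(x-r')$ with $r'\in\{0,-1\}$. So $|U(r)|\ge\sqrt3$, whereas $|U(r)|=|1+r^2|\le1$.
\end{itemize}
Each of these is impossible.
\end{proof}

When SW is missing, the point $(0,0)$ lies on $\cC$. It is fixed by $\iota_1$ if W is missing, and by $\iota_2$ if S is missing.

\begin{lem}\label{lem free}
If the corners are NW, NE and SE, and both W and S are steps, then the orbit of $(0,0)$ is free.
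\end{lem}
\begin{proof}
If $\cS$ is symmetric in the line $y=x$, that symmetry preserves the orbit and exchanges $\iota_1$ with $\iota_2$. A half-line has no such symmetry. Otherwise we may assume that N is a step and E is not. The involutions are then
\[
y\mapsto-y+\frac{\lambda x-1}{1+x+x^2},\qquad x\mapsto-x-1+\frac{\lambda y}{1+y^2}.
\]
By induction, all points of the orbit are regular at $\lambda=0$ and reduce there to points of $\{0,-1\}^2$. Neither reduced involution has a fixed point in this set.
\end{proof}

\subsection{Five types of boundary}
In each of the following cases there is a rational function $h_1(y)$ such that $h_1\gamma_1$ is even or odd under $\iota_1$, and so $\gamma_1$ is balanced.
\begin{enumerate}[(1)]
\item $a=1$. Take $h_1=y$.
\item $A_1=1$ or $A_{-1}=1$. Take $h_1=y-\mu$ or $h_1=1/\gamma_1$ respectively.
\item The steps are two opposite corners and three axial steps. See Section~\ref{sec opp}.
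\item There are three corners, $a=2$ and $A_0=0$. Take $h_1=1$.
\item There are three corners, $a=2$ and $A_0=\pm(A_1-A_{-1})$. Take $h_1=(1\mp y)/(1\pm y)$.
\end{enumerate}
For the last two, note that $a=2$ gives $2\gamma_1=t(A_1y+A_0-A_{-1}/y)$ on $\cC$. In type (4) this is odd. In type (5) it equals $\pm tA_1(1\pm y)(1\mp y\circ\iota_1)$. Thus $e_1=1$ except in type (4). We define the types of the vertical boundary, and $h_2(x)$, by symmetry. If both boundaries are of these types, then $h=h_1(y)h_2(x)$ is a multiplier.

\begin{prop}\label{prop types}
If there is a multiplier, then either both boundaries are of types (1)--(5), or $a=b$ and $\cS$ is $\{\mathrm{N,E,NE,SW}\}$ or $\{\mathrm{S,W,NE,SW}\}$.
\end{prop}
\begin{proof}
Suppose that the horizontal boundary, say, is of none of the types. By Lemma~\ref{lem irr}, $Z_1$ is a conjugacy class of $d\ge2$ points. If no reflection preserves $Z_1$, then the signed sum of the orders of $\gamma_1$ along the orbit of a point of $Z_1$ is 1. By Lemma~\ref{lem mult} the same is true of $\gamma_2$. So one of the following holds:
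\begin{enumerate}[(i)]
\item a reflection $z\mapsto ns-z$ preserves $Z_1$, and $2T_1=dns$;
\item the vertical boundary is also of none of the types, and a translation maps $Z_1$ onto $Z_2$.
\end{enumerate}
If (i) holds with $n=0$, then $u=u\circ\iota_1=\mu$ on $Z_1$, and so $A_0(x)=(1-2\alpha)\lambda$ there. For $d\ge3$ this forces $A_0=0$ and $a=2$. Flips preserve (i), and they preserve the statement that some element of $\cG$ maps $Z_1$ onto $Z_2$. We now go through the possible sets of corners.

\emph{Four corners.} Here $d=4$, $T_1=0$ and $T_2=2s$, so \eqref{eq trace} excludes (ii). In (i) we get $n=0$ and $A_0=0$, and the model is symmetric.

\emph{Three corners.} Flip so that SW is missing, and let $c=(0,0)$. Then $d=3$, $T_1=c$ and $T_2=c+s$. By Lemma~\ref{lem free} and the remark before it, either $2c\in\{0,s\}$ or $2c\notin\Z s$. So neither $T_2-T_1$ nor $T_2+T_1$ lies in $3\Z s$, which excludes (ii). In (i) we get $n=0$, which gives type (4).

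\emph{Two adjacent corners.} As the horizontal boundary is not of type (2), the vertical one is, which excludes (ii). Exactly one of N and S is a step. Flip so that the corners are NE and SE, and S is missing. Then $d=3$ and $2T_1=s$, which excludes (i).

\emph{One corner.} Both boundaries are of type (2).

\emph{Two opposite corners.} There are then two axial steps, and we flip to $\{\text{N, W, NW, SE}\}$. The points $c=(0,0)$ and $c'=(\infty,\infty)$ satisfy $2c=s$ and $2c'=0$. We have $d=2$, $T_1=c-c'$ and $T_2=T_1+s$. So $2T_1=s$, and no reflection preserves $Z_1$. By \eqref{eq trace}, only $\iota_2$ can map $Z_1$ onto $Z_2$. Now $tx/y$ equals $\alpha$ on $Z_1$ and $\beta$ on $\iota_2Z_2$, so $a=b$. This reflection becomes a translation after exactly one flip, which gives the two stated step sets.
\end{proof}

\subsection{Testing an orbit sum}
Write $R\equiv R'$ if $R-R'=f_1+f_2$ with $f_i\in\cM$ and $f_i\circ\iota_i=e_if_i$. Then $\Sigma R$ and $\Sigma R'$ have the same principal parts. In particular, we may add to $\gamma_0$ a multiple of $\gamma_1$ by a function of $x$, or of $\gamma_2$ by a function of $y$. So we may replace $\gamma_0$ by either of
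\begin{equation}\label{eq g0}
\omega+\frac{\alpha\epsilon G}{xA_{-1}(x)},\qquad \omega+\frac{\beta\epsilon G}{yB_{-1}(y)}.
\end{equation}
Since $G$ is not constant, both $\omega$ and $\omega+\alpha G=(1+(a-1)G)/(ab)$ are non-zero for small $t>0$. Hence, when $\alpha\beta\epsilon=0$, it suffices to test $R=h$. For $a=b=1$ we have $h=xy$. By Section~\ref{sec crit} and \cite{BBMR,DHRS}, and after discarding countably many $t$, the function $xy$ passes exactly for Models I--IX.

When $e_1=e_2=1$, the residue of $\Sigma R$ at a point is, up to a factor 1 or 2, the sum of the residues of $R$ over its orbit. Moreover $\Sigma R$ is odd about any fixed point of a reflection. Together with the residue theorem, this gives three tests.
\begin{enumerate}[(T1)]
\item $R$ fails if its residues over some orbit have a non-zero sum. This happens if $R=f(y)g$, where $f$ has a simple pole on an inert fibre, $g$ takes distinct finite values there, and the orbit contains no other pole.
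\item $R$ fails if some orbit contains exactly one pole of highest order, unless that order is even and the orbit is pinned.
\item $R$ passes if all its poles lie in one orbit and either they are simple, or they are at most double and the orbit is pinned.
\end{enumerate}
It remains to test the cases of Proposition~\ref{prop types} with $(a,b)\ne(1,1)$. None of them has four corners.

\section{Models with one corner or two adjacent corners}\label{sec one}

\subsection{General $a,b$}
Here both boundaries are of type (1) or (2). Suppose first that $a\ne1$ and $A_{-1}=1$. Then $\epsilon=0$ and $R=h_2(x)/(\alpha-t/y)$, where $h_2$ has degree one. The fibre $y=1/\mu$ is inert by Lemma~\ref{lem irr}. The poles of $h_2$ are rational or form an inert fibre of $x$, so they lie in other orbits. Thus $R$ fails by (T1). The case $b\ne1$, $B_{-1}=1$ is symmetric.

In all other cases $h=(y-\mu)(x-\nu)$. If $\alpha\beta=0$, then $R=h\equiv xy$. If $\alpha\beta\ne0$, then $A_1=B_1=1$ and SW is the only corner. The kernel gives $1/(xy)\equiv0$, so
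\[
h\gamma_0\equiv\omega xy+\frac{t\mu\nu G}{xy}\equiv\omega xy.
\]
In both cases the outcome is the same as for $a=b=1$. This gives the rows of Models I--IV, VIII and IX.

\subsection{Solution of Model I}\label{sec I}
On $\cC$ we have $(y-\mu)\gamma_1=-tL_1(x)$ and $(x-\nu)\gamma_2=-tL_2(y)$, together with
\[
xy=\lambda x-x^2-1-1/y,\qquad 1/(xy)=\lambda-x-1/x-y.
\]
Multiply \eqref{eq curve} by $h$, separate the variables with these identities, and subtract $\omega$ times the same equation for $a=b=1$. The result is
\begin{multline*}
-tL_1(x)\bigl((x-\nu)Q(x,0)+\nu G\bigr)+\omega\bigl(tP(x,0)-tP(0,0)-\mu x+\mu\nu\bigr)+tG(1+\nu\mu^2)\\
=tL_2(y)\bigl((y-\mu)Q(0,y)+\mu G\bigr)+\omega\bigl(\nu y-t(1+y)P(0,y)\bigr)+t\mu G(\nu\lambda-\nu^2-1).
\end{multline*}
The left side is holomorphic on $U_1$ and the right side on $U_2$. Their common value has periods $1$ and $s$ and no poles, so it is constant. Equating the left side at $x=\xi$ with the right side at $y=\eta$ proves Theorem~\ref{thm I}. The same identity then gives $Q(x,0)$ and $Q(0,y)$. The formula expands as
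\[
1/G=1-a^2b\,t^2-ab(a+b)t^3-a^4b\,t^4+O(t^5),
\]
in agreement with a direct count of first returns to the origin.

\section{Models with two opposite corners}\label{sec opp}

\subsection{Two axial steps}
Let $a=b\ne1$. For $\{\text{N, E, NE, SW}\}$ we have $\gamma_1=\gamma_2$, so $h=1/\gamma_1$, and \eqref{eq g0} gives $R=(\omega+\alpha G)/\gamma_1$. Its two simple poles lie in different orbits, by the last case in the proof of Proposition~\ref{prop types}. So $R$ fails.

For $\{\text{S, W, NE, SW}\}$ a multiplier is $h=\alpha-txy=\gamma_1\circ\iota_1=\gamma_2\circ\iota_2$. The kernel gives $1/(xy)\equiv-xy$, so $h\gamma_0\equiv-t(\omega+\alpha G)xy$. This fails, as the model is not one of I--IX.

\subsection{Three axial steps}
The four models are obtained by putting $(x,y)=(X^{\pm1},Y^{\pm1})$ in
\[
S=X+1/X+Y+Y/X+X/Y.
\]
Let $v=X+X/Y$. On $\cC$ we have $X\circ\iota_2=Y/X$ and $v\circ\iota_1=(1+\lambda)Y/(1+Y)$. Define
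\begin{align*}
n_1&=(\mu-X/Y)(\mu-1/X)=\mu(\mu+1)+\frac1Y-\frac{\mu(1+\lambda)}{1+Y},\\
n_2&=(\nu-v)(\nu-v\circ\iota_1)=\nu(\nu-\lambda)+\frac\nu X+(1+\lambda-\nu)X.
\end{align*}
For $(x,y)=(X,Y)$ we have $\gamma_1=t(\mu-X/Y)$ and $\gamma_2=t(\nu-v\circ\iota_2)$. So we may take $h_1=1/n_1$ and $h_2=n_2$, with $e_1=e_2=1$. A flip replaces the corresponding $h_i$ by its reciprocal.

If $a\ne1$, the zeros of $n_1$ are simple. They consist of the inert fibre $X=1/\mu$ and its image under $\iota_2$. If $b\ne1$, the zeros of $n_2$ consist of an inert fibre of $Y$ and its image under $\iota_1$. These two sets lie in two different orbits. All other zeros and poles are among the rational points
\[
p_0=(0,0),\quad p_1=(0,-1),\quad p_2=(\infty,-1),\quad p_3=(\infty,\infty),\quad p_4=(-1,\infty),
\]
written in the coordinates $(X,Y)$. These are consecutive points of one orbit, which is pinned because $\iota_2p_0=p_0$. The orders at $p_0,\dots,p_4$ are
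\[
\begin{array}{llll}
n_1\ (a=1):&(-2,0,0,1,1),\qquad&n_1\ (a\ne1):&(-2,-1,-1,0,0),\\
n_2\ (b=1):&(1,1,-1,-1,0),&n_2\ (b\ne1):&(-1,-1,-1,-1,0).
\end{array}
\]

\emph{Model V}, $(x,y)=(X,Y)$. Here $R=n_2/n_1$. If $a=1$ it passes by (T3). If $a\ne1$, its only pole in the pinned orbit is a simple one at $p_3$, and it fails.

\emph{The reverse of Model V}, $(x,y)=(1/X,1/Y)$. Here $R=n_1/n_2$. In the pinned orbit, $p_0$ is the only pole of highest order. That order is 3 if $b=1$ and 1 otherwise, so $R$ always fails by (T2).

\emph{Model VII}, $(x,y)=(X,1/Y)$. If $b=1$, then $R=n_1n_2$ passes by (T3). If $b\ne1$, then $R=n_1n_2\,(\omega+\alpha G/(1+X))$ has a triple pole at $p_0$ and only lower poles elsewhere, so it fails.

\emph{Model VI}, $(x,y)=(1/X,Y)$. Since $xA_{-1}=1$, \eqref{eq g0} lets us take $R=h=1/(n_1n_2)$. If $b=1$, the poles are simple and lie in one orbit, so $R$ passes. If $a=1$ and $b\ne1$, the only pole in the pinned orbit is a simple one at $p_4$, so $R$ fails.

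Finally let $a,b\ne1$ in Model VI. Here $\gamma_2=t(\nu-v)$, so $\gamma_2-(1+Y)\gamma_1=t(\nu-\mu(1+Y))$ and
\[
tR=\frac{h\gamma_2}{\nu-\mu(1+Y)}-h\gamma_1\,\frac{1+Y}{\nu-\mu(1+Y)}.
\]
We add the residues at the four zeros of $n_1$. The first term is a function of $Y$ and contributes nothing. In the second, $h\gamma_1$ is a function of $X$, with a simple pole on the fibre $X=1/\mu$ and no pole at the other two zeros. The remaining factor takes distinct finite values on that inert fibre, since $\nu\ne0$. So the sum is non-zero, and $R$ fails by (T1).

\section{Models with three corners}\label{sec three}
Two boundaries of type (4) would make the model singular. A horizontal boundary of type (5) needs both or neither of N and S, while a vertical one needs exactly one of them. Up to reflection in $y=x$, three combinations remain. In type (5), the upper sign means that a lower corner is missing, and the lower sign means that an upper corner is missing.

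\subsection{Type (4) with $b=1$}
Here $R=x$ and $\chi(\iota_1)=1$. The fibre $x=\infty$ is either a fixed point of $\iota_1$ or the pair $(\infty,\pm i)$. That pair is conjugate over $\mathbb Q(t)$ and so lies in a free orbit. In both cases only $w=1$ and $w=\iota_1$ contribute at a pole of $x$. So $\Sigma R$ has the principal part of $2x$ there, and $R$ fails.

\subsection{Type (5) with $b=1$}
Here $R\equiv2x/(1\pm y)$. For the lower sign, the fibre $y=1$ is given by $2A_{-1}(x)=\lambda$ and is inert. The other poles are rational, so $R$ fails by (T1).

Suppose that SW is missing. The poles are $(\infty,\pm i)$ and one simple pole on $y=-1$, since $x$ vanishes at the other point of that fibre. Only the last pole is defined over $\mathbb Q(t)$. It is therefore alone in its orbit, and $R$ fails.

Suppose that SE is missing. Then $(\infty,-1)=\iota_1(\infty,0)$ is a double pole and the other poles are simple. If N and S are steps, this orbit is free by Lemma~\ref{lem free} and a flip, so $R$ fails by (T2). Otherwise we have Model X. Its kernel gives
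\[
\frac{\lambda x}{1+y}=x^2+\frac{1+y^2}{y(1+y)}\equiv0,
\]
so Model X passes at $(a,b)=(2,1)$.

\subsection{Type (5) with a vertical boundary of type (4)}
Now $a=b=2$, neither N nor S is a step, and $e_2=-1$. By \eqref{eq g0} we may take
\[
R=\frac{1\mp y}{1\pm y}\left(\frac{1-G}4+\frac{\epsilon G}{2yB_{-1}(y)}\right).
\]
For the lower sign we have $\epsilon=1$ and $B_{-1}(1)=2$, so the bracket equals $1/4$ at $y=1$. Thus $R$ has simple poles on this inert fibre, and its other poles are rational. As $\chi(\iota_2)=1$, the orbit sum has the principal part of $2R$ there, and $R$ fails.

The upper sign gives Models X and XI. Since $\gamma_2$ is odd under $\iota_2$, we have $f(y)\gamma_2\equiv0$ for every rational $f$. For Model XI, $R$ is a linear combination of $1$ and
\[
\frac1{1+y}=\frac{2t}x+\frac{2\gamma_2}{1+y}\equiv0.
\]
For Model X, $R$ is a linear combination of $1$ and
\[
\frac1{1+y}=2tx-\frac{2\gamma_2}{1+y}\equiv0,\qquad \frac y{1+y^2}=\frac{2t}x+\frac{2y\gamma_2}{1+y^2}\equiv0.
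\]
So both models pass at $(a,b)=(2,2)$. By Theorem~\ref{thm crit}, this completes Table~\ref{tab main}.

\section{No model is D-finite}\label{sec df}
Suppose that $Q$ is D-finite in one variable. We are then in a case of Table~\ref{tab main}, so $h\in\cM$, $e_1=1$ and $\Lambda'=\Lambda$. By Section~\ref{sec tx}, $Q(x,0)$ is D-finite in $x$ or $Q(0,y)$ is D-finite in $y$. A linear differential equation has finitely many singularities. So, for all but countably many small $t$, the functions $F_1$ and $F_2$ have finitely many poles modulo $\Lambda$.

The same is then true of the function $J$ in \eqref{eq J}. Since $J$ has period $2s$, it has no poles at all, and so it is constant. Hence $\Phi_1=-R-\psi-J$ has its derivative in $\cM$. For $\ell\in\Lambda$ the difference $\Phi_1(z+\ell)-\Phi_1(z)$ is therefore constant. It changes sign under $z\mapsto-z-\ell$, because $\Phi_1$ is even, and so it is zero. Thus $F_1\in\cM$, contrary to Lemma~\ref{lem rat}. This completes the proof of Theorem~\ref{thm main}. \qed

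\section{Discussion}\label{sec disc}
Together with \cite{Bonnet}, Theorem~\ref{thm main} determines the nature of $Q$ in $x$ and $y$ for all 56 models with an infinite group, at all boundary weights. The singular and non-singular models behave differently. Special weights can make a singular model rational or algebraic, but they never make a non-singular one D-finite. In particular the curve $a+b=ab$, which carries the rational cases in \cite{Bonnet}, plays no role here.

Our negative results concern the full series $Q$, and its specialisation $G$ can be simpler. Reversing all steps leaves $G$ unchanged. So $G$ is D-algebraic in every case of Table~\ref{tab main}, and also for the reversed step sets at the same weights. For example, Model VIII is the reverse of Model I. Its series $G(t;a,b)$ is D-algebraic for all weights, although its series $Q$ is D-algebraic only at $a=b=1$. We have not settled the following.

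\begin{quest}
For which of the 51 models and which $a,b>0$ is the one-variable series $G(t;a,b)$ D-algebraic?
\end{quest}

Theorem~\ref{thm crit} and the sum relation \eqref{eq trace} both hold with step weights. The quadratic in Lemma~\ref{lem irr} can then factor in more ways, which suggests that there are further solvable families.

\begin{quest}
What is the explicit form of Table~\ref{tab main} for arbitrary step weights?
\end{quest}

\end{document}
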